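\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{All minors Pfaffian half-tree theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A half-tree is what remains of a spanning tree when a reference matching is
removed. De Tili\`ere expanded Pfaffian minors of skew-symmetric matrices with
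zero row sums over a family of half-trees selected by an algorithm. We prove a
half-tree theorem without the zero-sum hypothesis, for every Pfaffian minor and
every reference matching. For generic row sums its coefficients are explicit
and unique, and the identity characterizes linear combinations of Pfaffians. We
determine exactly which other row sums admit a half-tree formula. In the
zero-sum case we describe all half-tree formulas by means of ear decompositions,
and find the least possible number of terms.
\end{abstract}

\section{Introduction}

We prove that the Pfaffian minors of a skew-symmetric matrix are obtained by
interpolation from their values on the spanning trees containing a given
matching. The Pfaffian half-tree theorem of de Tili\`ere \cite{dT}, an analogue
of the matrix-tree theorem (see \cite{Chaiken}), is a limiting case. We then
find all formulas of this kind. The results are stated and compared with earlier
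work in Section~\ref{sec:statement}, and Section~\ref{sec:outline} describes the
plan of the proofs. Section~\ref{sec:statmech} deals with a sign problem pointed
out in \cite{dT}.

\subsection{Statement of main results}\label{sec:statement}

Let $W=\{1,\dots,N\}$, and let $A=(a_{ij})_{i,j\in W}$ be a complex
skew-symmetric matrix. For $S\subset W$, write $A_S$ for the principal submatrix
indexed by $S$. The \emph{Pfaffian minors} of $A$ are the numbers $\Pf(A_S)$
with $|S|$ even, where $\Pf(A_\emptyset)=1$. For a vector $s$ and a set $C$ of
indices, put $s(C)=\sum_{i\in C}s_i$. Given $s\in\CC^W$ with $s(W)=0$, let
$\A_s$ be the affine space of skew-symmetric matrices with row sums
$\sum_j a_{ij}=s_i$. Every skew-symmetric matrix lies in one of these spaces.
Adding the rows indexed by $C$ gives
\begin{equation}\label{eq:cut}
\sum_{i\in C,\;j\notin C}a_{ij}=s(C)\qquad(A\in\A_s).
\end{equation}

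Let $M$ be a matching of the complete graph on $W$. Its edges are called
\emph{pairs}. It need not be perfect, and $A$ may vanish on it. Let $\T(M)$ be
the set of spanning trees of the complete graph containing $M$. For $T\in\T(M)$,
the set $T\setminus M$ is a \emph{half-tree}. A non-empty set $C\subset W$ is
\emph{neutral} if $s(C)=0$ and no pair has exactly one end in $C$. We say that
$s$ is \emph{generic for $M$} if $W$ is the only neutral set.

For a spanning tree $T$, exactly one matrix $A^T=(a^T_{ij})$ of $\A_s$ is
supported on $T$ (the superscript never denotes a transpose). On an edge $ij$ of
$T$ it is given by
\[
a^T_{ij}=s(\text{component of $i$ in }T\setminus\{ij\}).
\]
A forest has at most one perfect matching, so $\Pf(A^T_S)$ is zero or a single
signed product. If $s$ is generic for $M$ and $T\in\T(M)$, then $a^T_e\neq0$ for
all $e\in T\setminus M$, and the ratio $a_e/a^T_e$ does not depend on the
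orientation of $e$.

\begin{thm}[All minors Pfaffian half-tree theorem]\label{thm:main}
Let $M$ be any matching, and let $s$ be generic for $M$. For every $A\in\A_s$
and every $S\subset W$ of even size,
\begin{equation}\label{eq:main}
\Pf(A_S)=\sum_{T\in\T(M)}\Pf(A^T_S)\prod_{e\in T\setminus M}\frac{a_e}{a^T_e}.
\end{equation}
Conversely, suppose that $N\geq4$ and that $s$ is generic for all matchings. If
a function $f:\A_s\to\CC$ satisfies
\begin{equation}\label{eq:interp}
f(A)=\sum_{T\in\T(M)}f(A^T)\prod_{e\in T\setminus M}\frac{a_e}{a^T_e}
\qquad(A\in\A_s)
\end{equation}
for every matching $M$ with two edges, then $f$ is a linear combination of
Pfaffian minors.
\end{thm}

\textsc{Example}. For $S=W=\{1,2,3,4\}$ and $M=\{12,34\}$ there are four
half-trees, each a single edge, and \eqref{eq:main} reads
\[
(s_1+s_2)\Pf(A)=s_2s_4\,a_{13}-s_2s_3\,a_{14}-s_1s_4\,a_{23}+s_1s_3\,a_{24}.
\]

We now allow all row sums. For a set of edges $H$, put $a_H=\prod_{e\in H}a_e$,
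each edge being oriented towards its larger end. A \emph{half-tree formula} for
$(S,M,s)$ is a family of numbers $(c_T)$ such that
\[
\Pf(A_S)=\sum_{T\in\T(M)}c_T\,a_{T\setminus M}\qquad\text{for all }A\in\A_s.
\]
Suppose that $H\cap M=\emptyset$, and that $H\cup M$ is a spanning forest with
two components, one of which is a neutral set $C$. By \eqref{eq:cut}, the
polynomial $a_H\sum_{i\in C,\,j\notin C}a_{ij}$ is a combination of half-tree
monomials that vanishes on $\A_s$. We call it a \emph{cut relation}. Finally,
for a neutral set $D$, put
\[
\kappa(D)=\begin{cases}
1&\text{if $|D\cap S|$ is odd},\\
2&\text{if $D\subset S$, $|D|$ is even, and $s_i=0$ for all $i\in D$},\\
0&\text{otherwise}.
\end{cases}
\]

\begin{thm}[All row sums]\label{thm:range}
Let $M$ be a matching, $|S|$ even and $s(W)=0$. Exclude the case $S=W$, $s=0$,
in which $\Pf(A_S)$ vanishes identically. A half-tree formula for $(S,M,s)$
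exists if and only if
\begin{equation}\label{eq:kappa}
\kappa(D_0)+\dots+\kappa(D_k)\geq 2k
\end{equation}
for every partition of $W$ into neutral sets $D_0,\dots,D_k$. In that case one
formula is a limit of \eqref{eq:main}, and the others are obtained by adding
linear combinations of cut relations. The formula is unique if and only if $s$
is generic for $M$.
\end{thm}

For instance, let $M$ be a perfect matching of $S=W\setminus\{N\}$. Then a
formula exists if and only if $s$ vanishes identically on every union of pairs
on which it sums to zero.

\medskip
Let us turn to the setting of \cite{dT}. Let $V=\{1,\dots,n\}$ with
$n=2m\geq2$, let $R=\{n+1,\dots,n+r\}$ be a set of $r\geq1$ \emph{roots}, and
take $W=V\cup R$. Fix a perfect matching $M_0$ of $V$. Let $\F$ be the set of
spanning forests of the complete graph on $W$ that contain $M_0$ and have
exactly one root in each component. Orient $F\in\F$ towards the roots, and let
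$(i_1,i_1'),\dots,(i_m,i_m')$ be its oriented pairs. Let $\sgn(F)$ be the sign
of the permutation $i_1i_1'\dots i_mi_m'$ of $V$, and put
\[
w(F)=\sgn(F)\prod_{(i,j)\in F\setminus M_0}a_{ij}.
\]
For $i\in V$, let $F_i$ be the set of vertices whose path to $R$ contains $i$,
including $i$ itself.

\begin{cor}[Hook formula]\label{cor:hook}
Let $\lambda\in\CC^V$ have non-zero sum on every non-empty union of pairs.
Suppose that the row sums of $A$ are $t\lambda_i$ for $i\in V$, where $t\in\CC$
may be zero. Then
\begin{equation}\label{eq:hook}
\Pf(A_V)=\sum_{F\in\F}w(F)\prod_{(i,i')\in M_0}
\frac{\lambda(F_i)}{\lambda(F_{i'})},
\end{equation}
where pairs are oriented as in $F$. In particular, for $A\in\A_0$,
\begin{equation}\label{eq:two}
\Pf(A_V)=\sum_{F\in\F}w(F)\prod_{(i,i')\in M_0}\frac{|F_i|}{|F_{i'}|}
=\sum_{F\in\F_{\min}}w(F),
\end{equation}
where $\F_{\min}$ is the set of $F\in\F$ with $\min F_i=\min F_{i'}$ for every
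pair $ii'$.
\end{cor}

The first sum in \eqref{eq:two} has coefficients that do not depend on the
labeling of the vertices. The second is the theorem of \cite{dT}: by
Lemma~\ref{lem:trim}, $\F_{\min}$ is the family defined there by Condition (C).
Our last theorem says what can replace this family.

\begin{defi}
An \emph{ear} is a walk $u,v_1,\dots,v_{2p},u'$ with $p\geq1$, whose inner
vertices $v_1,\dots,v_{2p}$ are distinct, and such that
$v_1v_2,\dots,v_{2p-1}v_{2p}\in M_0$. Its ends $u,u'$ may coincide. An
\emph{ear decomposition} $\E$ is a sequence of ears whose sets of inner vertices
partition $V$, each end being a root or an inner vertex of an earlier ear. We
write $\F[\E]\subset\F$ for the set of forests obtained from the union of the
ears by deleting, in each ear, one edge not in $M_0$.
\end{defi}

Call a function $c:\F\to\CC$ \emph{valid} if $\Pf(A_V)=\sum_F c(F)w(F)$ for all
$A\in\A_0$. Call a subset of $\F$ a \emph{valid family} if its indicator
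function is valid.

\begin{thm}[All zero-sum formulas]\label{thm:ears}\leavevmode
\begin{enumerate}
\item A function $c$ is valid if and only if $\sum_{F\in\F[\E]}c(F)=1$ for every
ear decomposition $\E$. Thus a family is valid if and only if it contains
exactly one forest of each $\F[\E]$.
\item Every polynomial in the entries $a_{ij}$, $i<j$, $ij\notin M_0$, that
equals $\Pf(A_V)$ on $\A_0$ has at least $r(n+r)^{m-1}$ monomials. Equality
holds exactly for the sums of $w(F)$ over valid families.
\item For $m\geq2$, the number $\nu$ of valid families satisfies
\[
r(n+r-2)^{m-2}\leq\log_2\nu\leq mr(n+r)^{m-1}.
\]
\end{enumerate}
\end{thm}

Hence the formula of \cite{dT} is as short as possible, even among expressions
that use monomials other than half-trees. Relabeling the vertices produces at
most $n!$ families from it, whereas the number of valid families is doubly
exponential. The lower bound in Part~2 concerns formulas that hold for all of
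$\A_0$; we do not determine the shortest formula for matrices supported on a
given sparse graph.

\medskip
\textsc{Example}. Take $n=4$, $R=\{5\}$ and $M_0=\{12,34\}$. The ear
$5,1,2,3,4,5$ is an ear decomposition. Its three trees are obtained by deleting
$51$, $23$ or $45$. Their coefficients in the first sum of \eqref{eq:two} are
$\frac12\cdot\frac34$, $\frac12\cdot\frac12$ and $\frac12\cdot\frac34$, which
add up to $1$. Only the first tree is in $\F_{\min}$.

\begin{rem}\leavevmode
\begin{itemize}
\item The closest earlier work is \cite{dT}, which introduced half-trees. It
treats $s=0$, with $M$ a perfect matching of $S$ in the graph of $A$.
Lemma~\ref{lem:open} is an algebraic form of its idea of opening a pair by means
of a row sum.
\item Masbaum and Vaintrob \cite{MV} expand the Pfaffian minors of a zero-sum
matrix over spanning trees of $3$-graphs. For other proofs and extensions see
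\cite{HR,Abdesselam,BPT}. These formulas use auxiliary weights on hyperedges.
Their relation to Theorem~\ref{thm:ears} is explained in Appendix~\ref{app}. For
determinants, the all minors theorem \cite{Chaiken} was extended to arbitrary
row sums in \cite{Moon,Abdesselam}, using forests with additional roots.
\item The case $S=\emptyset$ of \eqref{eq:main} is Gaudin's partial fraction
identity \cite{Gaudin}. More generally, \eqref{eq:interp} is Lagrange
interpolation at the vertices of a hyperplane arrangement, as in
\cite{DR,HoltzRon}. What is new in Theorem~\ref{thm:main} is that Pfaffian
minors lie in the interpolation space after any matching has been contracted,
and that they span the functions with this property.
\item For $s=0$, the fact that cut relations span all relations
(Lemma~\ref{lem:relations}) is a case of the Orlik--Solomon relations between
simple fractions, see \cite[Section~4]{BV}. Decompositions into odd ears come
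from Lov\'asz's description of factor-critical graphs \cite{Lovasz}.
\end{itemize}
\end{rem}

\subsection{Outline of the paper}\label{sec:outline}

\begin{itemize}
\item \underline{Section~\ref{sec:tools}}. Expanding along alternating paths, we
write each Pfaffian minor as a combination of half-forests. We then show that
such combinations satisfy \eqref{eq:interp}, and we find the linear relations
between half-trees.
\item \underline{Section~\ref{sec:proofs}}. Theorem~\ref{thm:main} follows from
these facts. Theorem~\ref{thm:range} is proved by comparing orders of vanishing.
We then deduce the hook formula, and prove Theorem~\ref{thm:ears} by showing
that sums over ear decompositions vanish exactly on the span of the cut
relations. The section ends with the proof of Proposition~\ref{prop:signs}.
\end{itemize}

\subsection{A sign problem from statistical mechanics}\label{sec:statmech}

Let a planar graph have positive edge weights and a Kasteleyn orientation, that
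is, an odd number of clockwise edges around each bounded face. Its dimer and
double dimer partition functions are then given by the Pfaffian and the
determinant of its signed adjacency matrix \cite{Kasteleyn}. The aim of
\cite{dT} was to rewrite them as sums over trees when the row sums vanish, and
it is noted there as a drawback that some trees may receive negative weights.
Since there are so many formulas, one might hope that a better choice, adapted
to the oriented graph, removes the signs. This is not so.

\begin{prop}\label{prop:signs}
There is a plane graph on $W=\{1,\dots,5\}$, with a Kasteleyn orientation that
carries positive weights with zero row sums, for which the following holds with
$V=\{1,\dots,4\}$. No constants $c_T\geq0$, indexed by its spanning trees,
satisfy $\det(A_V)=\sum_Tc_T|a_T|$ for all such weights. Likewise, for its dimer
configuration $M_0=\{14,23\}$, no constants $c_T\geq0$ satisfy
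$\Pf(A_V)=\sum_{T\supset M_0}c_T|a_{T\setminus M_0}|$ for all such weights,
although $\Pf(A_V)>0$.
\end{prop}

\section{From Pfaffians to half-forests}\label{sec:tools}

In this section $M$ is any matching and $s$ is any vector with $s(W)=0$. The
partner of a matched vertex $v$ is denoted by $v'$. A \emph{half-forest} is a
set of edges $H$, disjoint from $M$, such that $H\cup M$ has no cycle. For
$S\subset W$, let $S^\circ$ be the union of the pairs contained in $S$. For a
path $\gamma$, we write $\gamma\setminus M$ for its edges outside $M$, and
$S\setminus\gamma$ for the vertices of $S$ that it does not visit. Paths have no
repeated vertex. Signs written $\pm$ do not depend on $A$.

\subsection{Expansion along alternating paths}

\begin{lem}\label{lem:path}
Let $|S|$ be even and $x\in S\setminus S^\circ$. Then
\[
\Pf(A_S)=\sum_\gamma\pm\,a_{\gamma\setminus M}\Pf(A_{S\setminus\gamma}),
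\]
where the sum is over the paths $\gamma=x,v_1,v_1',\dots,v_k,v_k',y$ with
$k\geq0$, $v_1,\dots,v_k\in S^\circ$ and $y\in S\setminus S^\circ$.
\end{lem}

\begin{proof}
We use induction on $|S|$. Expansion along row $x$ gives
\[
\Pf(A_S)=\sum_{v\in S\setminus\{x\}}\pm\,a_{xv}\Pf(A_{S\setminus\{x,v\}}),
\]
and none of the edges $xv$ is a pair. The terms with $v\notin S^\circ$ are the
paths with $k=0$. If $v\in S^\circ$, then
$(S\setminus\{x,v\})^\circ=S^\circ\setminus\{v,v'\}$, and we apply the induction
hypothesis to $S\setminus\{x,v\}$ and the vertex $v'$.
\end{proof}

For $A\in\A_s$, adjoin an unmatched vertex $0$ and put $a_{0i}=-a_{i0}=s_i$. All
rows and columns of the enlarged matrix sum to zero.

\begin{lem}\label{lem:open}
Let $U$ be a union of pairs and $\ell\in U$. Then
\[
\Pf(A_U)=\sum_\gamma\pm\,a_{\gamma\setminus M}\Pf(A_{U\setminus\gamma}),
\]
where the sum is over the paths $\gamma=\ell,\ell',v_1,v_1',\dots,v_k,v_k',j$
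with $k\geq0$, $v_1,\dots,v_k\in U$ and $j\in(W\cup\{0\})\setminus U$.
\end{lem}

\begin{proof}
The Pfaffian of $A_U$ is a linear function of the entries $a_{\ell i}$,
$i\in U\setminus\{\ell\}$. Substitute $a_{\ell i}=-\sum_{j\neq\ell}a_{ji}$,
where $j$ runs over $W\cup\{0\}$. A term with $j\in U$ is the Pfaffian of a
matrix with two equal rows, and vanishes. Hence
\[
\Pf(A_U)=\sum_{j\notin U}\pm\Pf(A_{S_j}),\qquad
S_j=(U\setminus\{\ell\})\cup\{j\}.
\]
Since $S_j\setminus S_j^\circ=\{\ell',j\}$, Lemma~\ref{lem:path} for the
enlarged matrix, with $x=\ell'$, gives the result.
\end{proof}

\begin{prop}\label{prop:span}
As a function on $\A_s$, every Pfaffian minor is a linear combination of the
monomials $a_H$ of half-forests.
\end{prop}

\begin{proof}
Starting from $\Pf(A_S)$, apply Lemma~\ref{lem:path} repeatedly, until in each
term the remaining index set $U$ is a union of pairs. The paths of a given term
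are vertex-disjoint, lie in $S$, and have their ends in $S\setminus S^\circ$. A
pair that meets one of them without being one of its edges has its other vertex
outside $S$. So the union of these paths with $M$ has no cycle, and the pairs in
$U$ are isolated edges of this union.

Now apply Lemma~\ref{lem:open} repeatedly, until $U$ is empty. Each application
joins some of the isolated pairs in $U$ into a path, and attaches this path by
one edge to a vertex outside $U$. This creates no cycle, and the pairs left in
$U$ are still isolated. At the end, the edges at $0$ contribute factors
$\pm s_i$, which are constant on $\A_s$. The other edges outside $M$ form a
half-forest.
\end{proof}

\subsection{Interpolation on trees}

\begin{lem}\label{lem:interp}
If $s$ is generic for $M$, then every linear combination $f$ of monomials of
half-forests satisfies \eqref{eq:interp}.
\end{lem}

\begin{proof}
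Let $H$ be a half-forest that is not a half-tree, and let $C$ be a component of
the graph $(W,H\cup M)$. Then $s(C)\neq0$, and \eqref{eq:cut} gives
\[
a_H=\frac1{s(C)}\sum_{i\in C,\;j\notin C}a_{ij}\,a_H\qquad\text{on }\A_s.
\]
Each $H\cup\{ij\}$ is a larger half-forest. By iteration we can write
$f=\sum_{T\in\T(M)}c_Ta_{T\setminus M}$ on $\A_s$. At the matrix $A^T$ all terms
vanish except that of $T$. Hence $c_T=f(A^T)/a^T_{T\setminus M}$.
\end{proof}

\subsection{Relations between half-trees}

Let $\Gamma$ be a connected multigraph with oriented edges, loops being allowed,
and let $b$ be a function on its vertices with sum zero. A \emph{$b$-flow} is a
vector $(x_e)$ whose net flow out of each vertex $v$ is $b_v$. Let $H$ be a
spanning forest with two components, one of which is $C$, and suppose that
$b(C)=0$. The product of $x_H=\prod_{e\in H}x_e$ and the net flow out of $C$ is
again called a \emph{cut relation}.

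\begin{lem}\label{lem:relations}
A linear combination $f$ of the monomials $x_T$ of spanning trees of $\Gamma$
vanishes on all $b$-flows if and only if it is a linear combination of cut
relations.
\end{lem}

\begin{proof}
Cut relations vanish on $b$-flows. For the converse, we use induction on the
number of edges. If $\Gamma$ has one vertex, then $f$ is constant, hence zero.
Otherwise choose an edge $e$ that is not a loop, and write $f=f_0+x_ef_1$, where
$f_0$ and $f_1$ do not involve $x_e$.

If $e$ is a bridge, then $f_0=0$, and $x_e$ takes the same value on all
$b$-flows. If this value is zero, every tree monomial is a cut relation up to
sign, and we are done.

If $e$ is not a bridge, then $x_e$ is not constant on $b$-flows. Moreover $f_0$
vanishes on the $b$-flows of $\Gamma\setminus e$, so it is a combination of cut
relations of $\Gamma\setminus e$. Subtracting from $f$ the same combination of
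cut relations of $\Gamma$, with the same forests, we may assume that $f_0=0$.

In all remaining cases $f=x_ef_1$, and $x_e$ does not vanish identically on the
affine space of $b$-flows. So $f_1$ does. Forgetting $x_e$ maps this space onto
the space of flows of the contraction $\Gamma/e$, where the values of $b$ at the
two ends of $e$ are added. Hence $f_1$ is a combination of cut relations of
$\Gamma/e$. Multiplied by $x_e$, these are cut relations of $\Gamma$.
\end{proof}

\begin{rem}\label{rem:contract}
Partition $W$ into blocks. Let $\Gamma$ be the multigraph whose vertices are the
blocks, and whose edges are the edges of the complete graph joining different
blocks. Put $b_D=s(D)$ for each block $D$. By \eqref{eq:cut}, a matrix of $\A_s$
restricts to a $b$-flow. Every $b$-flow arises in this way, because the row sums
that remain to be supplied inside a block add up to zero, and so can be realized
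on a spanning tree of the block.
\end{rem}

\section{Proofs and corollaries}\label{sec:proofs}

For distinct vertices $i,j,k$, let $\tau_{ijk}\in\A_0$ be the skew-symmetric
matrix supported on the triangle $ijk$, with entries $1$ at $(i,j)$, $(j,k)$ and
$(k,i)$.

\subsection{Proof of Theorem~\ref{thm:main}}

Formula \eqref{eq:main} follows from Proposition~\ref{prop:span} and
Lemma~\ref{lem:interp}.

Let $f$ be as in the converse. By \eqref{eq:interp}, it is a polynomial. A
half-tree for $M=\{ij,kl\}$ has at most one edge inside $\{i,j,k,l\}$. So the
second derivative of $f$ in the directions of two triangles of $\{i,j,k,l\}$,
equal or not, is zero.

The entries $a_{ij}$, $i<j<N$, are coordinates on $\A_s$. Let $\partial_{ij}$ be
the corresponding derivatives, with $\partial_{ji}=-\partial_{ij}$. For
$i,j,k<N$, the derivative along $\tau_{ijN}$ is $\partial_{ij}$, and the
derivative along $\tau_{ijk}$ is $\partial_{ij}+\partial_{jk}+\partial_{ki}$.
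The triangles $ijN$ and $ikN$, where $j=k$ is allowed, give
\[
\partial_{ij}\partial_{ik}f=0.
\]
Thus $f$ contains only monomials of matchings. Taking this into account, the
triangles $ijk$ and $ijl$, for distinct $i,j,k,l<N$, give
\[
\partial_{jk}\partial_{li}f=-\partial_{jl}\partial_{ki}f.
\]
It follows that $\partial_{i_1i_2}\cdots\partial_{i_{2p-1}i_{2p}}f(0)$ changes
sign when any two consecutive indices are exchanged. It is therefore an
alternating function of $i_1,\dots,i_{2p}$. If $u_S$ is its value on the
increasing list of the elements of $S$, Taylor's formula reads
$f=\sum_Su_S\Pf(A_S)$. \qed

\subsection{Proof of Theorem~\ref{thm:range}}

We identify skew-symmetric matrices with alternating forms, and write $\one$ for
the all-ones vector.

\begin{lem}\label{lem:corank}
Let $D$ be neutral. Among the skew-symmetric matrices $B$ indexed by $D$ with
row sums $s|_D$, the least corank of $B_{D\cap S}$ is $\kappa(D)$.
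\end{lem}

\begin{proof}
The corank has the parity of $|D\cap S|$. If $D\not\subset S$, then
$B_{D\cap S}$ is arbitrary, since a column outside $S$ can be used to adjust the
row sums. If $D\subset S$ and $s|_D=0$, then $B$ is the pullback of an arbitrary
alternating form on $\CC^D/\CC\one$, so the least corank is $1$ for $|D|$ odd
and $2$ for $|D|$ even. If $D\subset S$ and $s|_D\neq0$, choose a basis
$u_1=\one,u_2,\dots$ of $\CC^D$ with $s\cdot u_2=1$ and $s\cdot u_\alpha=0$ for
$\alpha\neq2$. Put $B(u_{2\alpha},u_{2\alpha-1})=1$ for $2\alpha\leq|D|$, and let
all other pairs of basis vectors be orthogonal. Then $B\one=s|_D$, and $B$ has
corank at most~$1$.
\end{proof}

We also use the following observation. Let $X,Y$ be skew-symmetric of the same
even size, and let $X$ have corank $2q$. In a basis where $X$ is the direct sum
of an invertible matrix and a zero matrix, one sees that
\begin{equation}\label{eq:order}
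\Pf(X+\eps Y)=O(\eps^q),
\end{equation}
and that the order is exactly $q$ if $Y$ is non-degenerate on $\ker X$.

\emph{Necessity of \eqref{eq:kappa}.} Let $D_0,\dots,D_k$ be a partition into
neutral sets. By Lemma~\ref{lem:corank}, some block-diagonal $A\in\A_s$ has
$A_S$ of corank $2q=\sum_\alpha\kappa(D_\alpha)$. The subspace
$\ker A_S\subset\CC^S\subset\CC^W$ does not contain $\one$, since the case
$S=W$, $s=0$ is excluded. As $\A_0$ consists of all alternating forms on
$\CC^W/\CC\one$, some $B\in\A_0$ is non-degenerate on $\ker A_S$. Along the line
$A+\eps B$ in $\A_s$, the Pfaffian minor vanishes to order exactly $q$. Every
half-tree has at least $k$ edges joining different parts, so its monomial is
$O(\eps^k)$. A half-tree formula therefore forces $q\geq k$.

\emph{Sufficiency of \eqref{eq:kappa}.} Choose $\mu$ with $\mu(W)=0$ and
$\mu(C)\neq0$ for $\emptyset\neq C\neq W$, for example $\mu=(1,\dots,1,1-N)$.
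Then $s+\eps\mu$ is generic for small $\eps\neq0$. Fix $B\in\A_\mu$, and let
$B^T=(b^T_e)$ be the matrix of $\A_\mu$ supported on $T$. For $A\in\A_s$,
Theorem~\ref{thm:main} expands the Pfaffian minor of $A+\eps B$ with
coefficients
\[
c_T(\eps)=\frac{\Pf(A^T_S+\eps B^T_S)}
{\prod_{e\in T\setminus M}(a^T_e+\eps b^T_e)}.
\]
Suppose that $a^T_e=0$ for exactly $k$ edges of $T\setminus M$. The denominator
vanishes to order exactly $k$. Deleting these edges from $T$ divides $W$ into
$k+1$ parts, with respect to which $A^T$ is block-diagonal. The parts are
therefore neutral. By Lemma~\ref{lem:corank} and \eqref{eq:kappa}, the corank of
$A^T_S$ is at least $2k$. By \eqref{eq:order}, the rational function $c_T(\eps)$
has a finite limit at $0$. These limits form a half-tree formula.

\emph{The other formulas.} Apply Lemma~\ref{lem:relations} and
Remark~\ref{rem:contract}, taking as blocks the pairs and the unmatched
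vertices. Two formulas differ by a combination of cut relations. A non-zero cut
relation exists if and only if there is a neutral set other than $W$. \qed

\subsection{Proof of Corollary~\ref{cor:hook}}

Replace $R$ by a single root $\rho$, with $a_{i\rho}=\sum_{j\in R}a_{ij}$. This
changes neither side of \eqref{eq:hook}, so we may assume that $r=1$.

If $t\neq0$, the row sums are generic for $M_0$, and we apply \eqref{eq:main}
with $S=V$. For $F\in\F$, the entry of $A^F$ on the edge leaving $v$ is
$t\lambda(F_v)$. The only perfect matching of $V$ in $F$ is $M_0$, and the edges
of $F\setminus M_0$ are those leaving the heads $i'$ of the pairs. Hence
\[
\Pf(A^F_V)=\sgn(F)\prod_{(i,i')\in M_0}t\lambda(F_i),\qquad
\prod_{(v,j)\in F\setminus M_0}a^F_{vj}=\prod_{(i,i')\in M_0}t\lambda(F_{i'}).
\]
This gives \eqref{eq:hook}. If $t=0$, add $\eps\lambda_i$ to $a_{i\rho}$,
preserving skew-symmetry, and let $\eps\to0$.

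The first sum in \eqref{eq:two} is the case $\lambda=\one$. For the second, take
$\lambda_i=\eps^i$ and let $\eps\downarrow0$. Since $F_i\subset F_{i'}$, the
ratio $\lambda(F_i)/\lambda(F_{i'})$ tends to $1$ if the two sets have the same
minimum, and to $0$ otherwise. \qed

\medskip
To compare with \cite{dT}, we recall its trimming algorithm. One takes the
largest leaf $\ell\in V$ of the forest, and erases the edges of the path from
$\ell$ to the first vertex that is a root, has another child, or is smaller than
$\ell$. This is repeated until no edge is left. Condition (C) asks that every
erased path have even length and begin with an edge of $M_0$.

\begin{lem}\label{lem:trim}
A forest $F\in\F$ satisfies Condition \textup{(C)} if and only if
$F\in\F_{\min}$.
\end{lem}

\begin{proof}
Put $g(v)=\min F_v$ for $v\in V$. A non-empty level set $g^{-1}(\ell)$ is an
initial segment of the path from $\ell$ to $R$. Let $\ell$ be the largest value
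of $g$. Every child of a vertex of $g^{-1}(\ell)$ lies in $g^{-1}(\ell)$. So
$\ell$ is a leaf, and it is the largest one because every leaf is a value of
$g$. No vertex of $g^{-1}(\ell)$ has two children or is smaller than $\ell$. The
next vertex on the path is a root or has a smaller value of $g$. In the latter
case it is smaller than $\ell$ or has another child. Thus the first erased path
consists of the edges leaving the vertices of $g^{-1}(\ell)$. Erasing it does
not change $g$ elsewhere. By induction, the erased paths correspond in this way
to the level sets of $g$.

If $F\in\F_{\min}$, each level set is a union of pairs, which gives (C).
Conversely, under (C) each level set has even size. Pairing consecutive vertices
in the level sets gives a perfect matching of $V$ inside $F$, which must be
$M_0$. Hence $g$ is constant on each pair.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ears}}\label{sec:ears}

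Let $H\supset M_0$ be a spanning forest of $W$ in which one component $C$ has no
root and every other component has exactly one. Let $\chi:C\to\{\pm1\}$ be a
proper colouring of the tree $C$. For $v\in C$ and $j\notin C$, the forest
$H+vj$ belongs to $\F$. Define $d_H:\F\to\CC$ by $d_H(H+vj)=\chi(v)$, and
$d_H=0$ on all other forests.

Replacing $v$ by a neighbour in $C$ reverses exactly one edge of $C$. This
changes either $\sgn$ or the sign of one matrix entry. So
$\chi(v)w(H+vj)=\pm a_{H\setminus M_0}a_{vj}$, with a sign independent of $v$
and $j$. Therefore the polynomials $\sum_Fd_H(F)w(F)$ are, up to sign, the cut
relations of the multigraph whose blocks are the pairs and the set $R$. Let $L$
be the span of the functions $d_H$, and let $c_0$ be the indicator function of
$\F_{\min}$. By \eqref{eq:two}, Lemma~\ref{lem:relations} and
Remark~\ref{rem:contract},
\begin{equation}\label{eq:valid}
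c\text{ is valid}\iff c-c_0\in L.
\end{equation}
Call the numbers $\sum_{F\in\F[\E]}c(F)$ the \emph{ear sums} of $c$. Part~1
follows from \eqref{eq:valid} and the next two lemmas.

\begin{lem}
All ear sums of $c_0$ are equal to $1$.
\end{lem}

\begin{proof}
We choose the deleted edges from the last ear to the first, and show that each
time exactly one choice satisfies the condition defining $\F_{\min}$ on the
pairs of that ear.

Consider an ear with inner vertices $v_1,\dots,v_{2p}$, and suppose that the
later ears have been treated. Their remaining edges form trees hanging from the
other vertices. Let $z_\alpha$ be the least vertex of the tree hanging from
$v_\alpha$, including $v_\alpha$. The $z_\alpha$ are distinct. The deleted edge
is one of the $p+1$ gaps that follow the positions $0,2,\dots,2p$. Scan the
sequence $(z_\alpha)$ from this gap, once to the right and once to the left.
Call a term a \emph{record} if it is smaller than all previous terms of its
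scan. The condition on the pairs of this ear does not involve the earlier ears.
It says that records on the right have odd index, and that records on the left
have even index.

We show by induction on $p$ that exactly one gap has this property, the case
$p=0$ being trivial. The least term $z_\beta$ is a record for every gap, and it
is the last record of its scan. If $\beta$ is odd, the gap must lie to its left,
and what remains is the same problem for $z_1,\dots,z_{\beta-1}$. If $\beta$ is
even, the gap must lie to its right, and what remains is the same problem for
$z_{\beta+1},\dots,z_{2p}$.
\end{proof}

\begin{lem}
A function $d:\F\to\CC$ belongs to $L$ if and only if all its ear sums vanish.
\end{lem}

\begin{proof}
Consider $d_H$, and suppose that some forest of $\F[\E]$ contains $H$. Then $H$
is obtained by deleting two edges in one ear and one edge in each other ear.
Exactly two forests of $\F[\E]$ contain $H$, one for each of the two edges that
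can be restored. The segment of the ear between these edges lies in $C$ and has
an even number of vertices. Its two ends have opposite colours, so the ear sum
of $d_H$ is zero.

Conversely, let $d\neq0$ have zero ear sums. The \emph{body} of $F\in\F$ is the
forest it induces on $V$. Among the bodies of the forests in the support of $d$,
choose one, $U$, with the fewest edges. Let $C_1,\dots,C_q$ be its components,
with proper colourings $\chi_1,\dots,\chi_q$. A forest with body $U$ is
specified by one edge from each $C_\alpha$ to $R$. So the restriction of $d$ to
these forests is a tensor
\[
d^U\in X_1\otimes\dots\otimes X_q,\qquad X_\alpha=\CC^{C_\alpha\times R}.
\]
We view $\chi_\alpha$ as an element of $X_\alpha$ that does not depend on the
root.

Call $u,v\in C_\alpha$ \emph{linked} if the path between them in $U$ alternates
between pairs and other edges, beginning and ending with a pair. Let
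$\Phi_\alpha$ be the set of linear forms on $X_\alpha$ of the type
\[
h\mapsto h(u,\rho)+h(v,\sigma),\qquad u,v\text{ linked},\quad\rho,\sigma\in R.
\]
Their common kernel is $\CC\chi_\alpha$. Indeed, they vanish on $\chi_\alpha$.
Suppose that they vanish on $h$. Partners are linked, so $h$ does not depend on
the root and takes opposite values on partners. If $uv$ is an edge of $C_\alpha$
outside $M_0$, the partners of $u$ and $v$ are linked, so $h$ also takes
opposite values on $u$ and $v$. Thus $h\in\CC\chi_\alpha$.

Choose one form $\phi_\alpha\in\Phi_\alpha$ for each $\alpha$, with data
$u_\alpha,v_\alpha,\rho_\alpha,\sigma_\alpha$. We build an ear decomposition
$\E$. Its first $q$ ears are
$\rho_\alpha,u_\alpha,\dots,v_\alpha,\sigma_\alpha$, following the paths of $U$.
As long as some pair is unused, there is an unused pair $xx'$ such that $x$ is
joined in $U$ to a used vertex $j$. We then add the ear $j,x,x',n+1$. At the
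end, the edges of $\E$ inside $V$ are exactly those of $U$. Every forest of
$\F[\E]$ has its body contained in $U$, with equality if and only if the edge
deleted from each ear is incident to $R$. By the choice of $U$, the ear sum of
$d$ over $\E$ is $(\phi_1\otimes\dots\otimes\phi_q)(d^U)$. So this number is
zero.

Since $\Phi_\alpha$ spans the dual of $X_\alpha/\CC\chi_\alpha$, the image of
$d^U$ in $\bigotimes_\alpha(X_\alpha/\CC\chi_\alpha)$ is zero. Hence $d^U$ is a
linear combination of tensors in which one factor is $\chi_\alpha$ and the other
factors are standard basis vectors. For such a tensor, let $H$ consist of $U$
and the $q-1$ edges to $R$ given by these basis vectors. The tensor is the
restriction of $d_H$ to the forests with body $U$, and all other forests in the
support of $d_H$ have a body with one more edge.

We can therefore subtract from $d$ an element of $L$ so that $d^U$ becomes zero,
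and the only other values that change belong to bodies with more edges than $U$.
The ear sums are still zero. After finitely many such steps we reach the zero
function.
\end{proof}

\emph{Proof of Part 2.} In a forest $F\in\F$, each pair begins a path $i,i',j$.
Call $j$ the \emph{target} of the pair. Group the forests into \emph{classes}
according to the targets of all pairs. The triangles $j,i,i',j$, ordered from
the roots outwards, form an ear decomposition $\E$, and the class of $F$ is
$\F[\E]$. It has $2^m$ elements.

A class amounts to a spanning tree on the set of pairs together with one root
vertex, with two choices for each edge between pairs and $r$ choices for each
edge to the root. By the matrix-tree theorem, the number of classes is
\[
\det\bigl((n+r)I_m-2J_m\bigr)=r(n+r)^{m-1},
\]
where $J_m$ is the all-ones matrix.

Let $P$ be a polynomial as in the statement. Fix a class, with triangles
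$j_\alpha i_\alpha i'_\alpha$, and substitute
\[
A=\sum_{\alpha=1}^my_\alpha\,\tau_{j_\alpha i_\alpha i'_\alpha}\in\A_0.
\]
The triangles are edge-disjoint. In their union, the two inner vertices of the
last triangle have no neighbours except each other and their common target. So a
perfect matching of $V$ must match them together. By induction the only perfect
matching is $M_0$, and $\Pf(A_V)=\pm y_1\cdots y_m$. A monomial in the entries
outside $M_0$ becomes $\pm y_1\cdots y_m$ only if it uses exactly one edge of
each triangle and no other edge. In other words, it must be $\pm w(F)$ for some
$F$ in the class. Thus $P$ has a monomial in every class, which proves the
bound.

If equality holds, then $P=\sum_Fc(F)w(F)$, where $c$ is valid and has exactly
one non-zero value in each class. By Part~1 this value is $1$. Conversely, by
Part~1, a valid family has exactly one forest in each class.

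\medskip
\emph{Proof of Part 3.} The upper bound counts the choices of one forest in each
class. For the lower bound, note that the criterion of Part~1 does not depend on
the labels. We may thus assume that $\{n-1,n\}$ is a pair. Let $F'$ be one of
the $r(n+r-2)^{m-2}$ forests of the family $\F_{\min}$ for the other $m-1$
pairs, and let $H=F'\cup\{\{n-1,n\}\}$. All forests obtained from $F'$ by adding
a path $n-1,n,j$ are in $\F_{\min}$, and none of those obtained by adding a path
$n,n-1,j$ is. Exchanging the first set of forests for the second adds $\pm d_H$
to $c_0$. Different $F'$ involve disjoint sets of forests, so these exchanges
can be made independently. By \eqref{eq:valid}, all resulting families are
valid. \qed

\subsection{Proof of Proposition~\ref{prop:signs}}

Take the wheel with hub $5$ and rim $1,2,3,4$. For $x,y,z,t>0$, put
\begin{gather*}
a_{25}=x,\qquad a_{53}=y,\qquad a_{23}=z,\qquad a_{14}=t,\\
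a_{12}=x+z,\qquad a_{34}=y+z,\qquad a_{51}=x+z+t,\qquad a_{45}=y+z+t,
\end{gather*}
and orient the edges in the direction of these positive entries. All row sums
vanish. Draw the graph with $145$ as its outer face, and with $512$, $523$,
$534$ and $1432$ as the clockwise boundaries of the other faces. These have $3$,
$1$, $3$ and $1$ clockwise edges, so the orientation is Kasteleyn. We have
\[
\Pf(A_V)=(x+z)(y+z)+zt,\qquad\det(A_V)=\Pf(A_V)^2.
\]
A formula as in the statement would be an identity of polynomials in $x,y,z,t$.

The coefficient of $t^2$ in $\det(A_V)$ is $z^2$. A spanning tree contributes to
this coefficient exactly when it has two edges in the triangle $145$. Its
contribution is then $c_T$ times a product of two distinct members of
$\{x,y,z,x+z,y+z\}$. Every such product contains a monomial other than $z^2$.
Since $c_T\geq0$, nothing cancels, and the sum cannot be $z^2$.

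The coefficient of $t$ in $\Pf(A_V)$ is $z$. A half-tree for $M_0=\{14,23\}$
contributes to it exactly when it contains one of the edges $51$ and $45$. Its
contribution is then $c_T$ times one of $x$, $y$, $x+z$, $y+z$. No non-negative
combination of these equals $z$. \qed

\appendix
\section{Valid families and spanning trees of 3-graphs}\label{app}

Let $r=1$. A \emph{$3$-tree} is a set of triples of $W$ whose incidence graph
with $W$ is a tree. Let $(y_{ijk})$ be alternating in its three indices, and put
$a_{ij}=\sum_ky_{ijk}$, so that $A\in\A_0$. The theorem of Masbaum and Vaintrob
\cite{MV} states that $\Pf(A_V)$ is the sum over all $3$-trees of the products
of their weights $y_{ijk}$, with suitable signs. In the appendix of \cite{dT},
half-trees are assigned to $3$-trees by means of the code of \cite{Siva}, and
they need not satisfy Condition (C). The classes of Section~\ref{sec:ears} give
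a correspondence that works for every valid family.

Remove from each triple of a $3$-tree its vertex nearest to the root $n+1$. The
remaining pairs form a perfect matching of $V$. The $3$-trees for which this
matching is $M_0$ are exactly the sets of triangles of the classes. By
Theorem~\ref{thm:ears}, the map
\[
F\longmapsto\bigl\{\{i,i',j\}:\ ii'\in M_0,\ j\text{ is the target of }ii'\bigr\}
\]
is therefore a bijection from any valid family, and in particular from the
family of \cite{dT}, onto the set of these $(n+1)^{m-1}$ $3$-trees.

This bijection respects weights in the following sense. Set to zero all the
weights $y$ outside the image of $F$. A forest of $\F$ with non-zero weight then
lies in the union of the triangles, and hence in the class of $F$. So $F$ is the
only member of the family that contributes, and
\[
\Pf(A_V)=w(F)=\sgn(F)\prod_{(i,i')\in M_0}y_{ii'j}.
\]
This is the term of that $3$-tree in the formula of Masbaum and Vaintrob.

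\end{document}
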